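# Full Statistics of Empirical Densities and Currents in the Limit of Vanishing Coarse Graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint statistics of the empirical density and current of a steady-state diffusion in $d\ge2$ dimensions for a small coarse-graining scale $h$, allowing for irreversible drift and multiplicative noise. We prove one asymptotic formula for the cumulant generating function that is uniform in the observation time $t$ and yields all cumulants. Fluctuations become Gaussian if and only if $t\gg\ln(1/h)$ in $d=2$, or $t\gg h^{2-d}$ in $d\ge3$, and we find the optimal rate of convergence. At the threshold a non-Gaussian scaling limit exists, which proves a hypothesis of Dieball and Godec. In the plane, this limit and the large-deviation rate function are explicit and universal. We also obtain tail bounds with the exact variance and correct the small-window current–density correlation in $d\ge3$.

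## I. Introduction

Probability currents reveal broken detailed balance, and in particle-tracking experiments they must be estimated from individual noisy paths $(\mathbf x_\tau)_{0\le\tau\le t}$. The standard estimators of the steady-state density $p_{\rm s}$ and current $\mathbf j_{\rm s}$ are

$$
\overline\rho=\frac1t\int_0^tU^h(\mathbf x_\tau)\,d\tau,\qquad \overline{\mathbf J}=\frac1t\int_{0}^{t}U^h(\mathbf x_\tau)\circ d\mathbf x_\tau, \tag{1}
$$

where $U^h$ is a window of size $h$ and $\circ$ denotes the Stratonovich integral.

Dieball and Godec [1,2] derived the exact (co)variances of these estimators and showed that they diverge as $h\to0$ in $d\ge2$. Related variance bounds for the density appear in Ref. [3]. They left open whether the *distribution* has a limit, and hypothesized that one can only exist if $h\to0$ and $t\to\infty$ together. More recently, Bebon, Godec and Rohde [4,5] extended concentration inequalities for densities [6,7] to currents. These bound the tails but do not determine the distribution.

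More is known for special processes. Additive functionals of free planar Brownian motion obey exponential and Laplace limit laws [8,9]. Rare visits to a small set are expected to form Poissonian clumps [10], which random and Brownian interlacements make precise for simple random walk and Brownian motion [11]. On the analytical side, localized potentials shift eigenvalues by an amount set by Kac's scattering length [12,13]. These works guide our analysis. To our knowledge they do not give the joint law of Eq. (1) for a general irreversible diffusion, nor an approximation valid on all time scales.

Here we provide both. Sec. II fixes the setting and Sec. III derives the main result, Eq. (10). Sec. IV gives the cumulants and the current–density correlation. Sec. V treats short, intermediate and long trajectories, and Sec. VI applies the results to inference. The local computations are collected in the appendices.

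## II. Theory

### A. Set-up

We consider a non-explosive overdamped diffusion in $\mathbb R^d$, $d\ge2$, started from its invariant density. We assume that $p_{\rm s}>0$, the divergence-free current $\mathbf j_{\rm s}$ and the positive definite diffusion matrix $\mathbf D(\mathbf z)$ are smooth. The generator $\mathcal L_+$ and its adjoint $\mathcal L_-$ in $L^2(p_{\rm s})$ act as

$$
\mathcal L_\pm=p_{\rm s}^{-1}\nabla\cdot p_{\rm s}\mathbf D\nabla\pm\mathbf v\cdot\nabla,\qquad \mathbf v\equiv\mathbf j_{\rm s}/p_{\rm s}. \tag{2}
$$

Path averages are denoted by $\langle\cdot\rangle_{\rm s}$. For complex functions we write $\langle f\rangle=\int fp_{\rm s}$, $\|f\|^2=\langle|f|^2\rangle$ and $Qf=f-\langle f\rangle$. We set $\mathcal E(f,\varphi)=\langle\nabla f\cdot\mathbf D\nabla\varphi\rangle$ and $\mathcal E(f)=\mathcal E(f,f^*)$. As in Ref. [4], confinement enters through a Poincaré inequality with some $\gamma>0$,

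$$
\gamma\|Qf\|^2\le\mathcal E(f). \tag{3}
$$

For $f$ in the domain of $\mathcal L_\pm$, and with $\mathbb B$ the unit ball, we will use

$$
\mathcal E(f)\le-\mathrm{Re}\langle f^*\mathcal L_\pm f\rangle,\qquad \|f\|_{H^2(\mathbb B)}\le C\left(\|f\|+\|\mathcal L_\pm f\|\right). \tag{4}
$$

The second bound is interior elliptic regularity. In the first, the right side equals $\lim_{t\to0}\langle|f(\mathbf x_t)-f(\mathbf x_0)|^2\rangle_{\rm s}/2t$ by stationarity. Fatou's lemma then gives the inequality on the core $(1-\mathcal L_\pm)^{-1}C_c^\infty$ of smooth functions, and hence on the whole domain. In particular, $\mathcal L_\pm$ have bounded inverses on functions of mean zero.

We center the window at the origin, where the coefficients take the values $p_0,\mathbf j_0,\mathbf D_0$, and set

$$
U^h(\mathbf z)=\zeta(\mathbf z)\,h^{-d}u(\mathbf z/h). \tag{5}
$$

The profile $u\ge0$ is any Schwartz function with $\int u=1$, for example a Gaussian. The cutoff $\zeta\in C_c^\infty(\mathbb B)$ satisfies $0\le\zeta\le1$ and equals one near the origin, so it only removes the far tail. Constants $c,C>0$ never depend on $h$ or $t$.

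### B. Generating function

Heuristically, the path finds the window at a rate proportional to

$$
\varepsilon\equiv\begin{cases}1/\ln(1/h),&d=2,\\ h^{d-2},&d\ge3.\end{cases} \tag{6}
$$

We rescale the observables so that one visit contributes an amount of order one. With $\theta=(s,\mathbf k)\in\mathbb C^{1+d}$, let

$$
R=\varepsilon t\,\overline\rho,\qquad \mathbf K=\sqrt{\varepsilon h^d}\;t\,\overline{\mathbf J},\qquad Z(\theta,t)=\langle e^{sR+\mathbf k\cdot\mathbf K}\rangle_{\rm s}. \tag{7}
$$

The exponent equals $\int V d\tau+\int\mathbf A\cdot\circ\, d\mathbf x_\tau$, where

$$
V=s\mu\,\zeta\,u(\mathbf z/h),\qquad \mathbf A=\sqrt\mu\,\zeta\,\mathbf a(\mathbf z/h),\qquad \mathbf a\equiv\mathbf ku,\qquad \mu\equiv\varepsilon h^{-d}. \tag{8}
$$

The tilted generator $\mathcal L_++W$ is obtained from Eq. (2) by replacing $\nabla\to\nabla+\mathbf A$ and adding $V$ [14]. The Feynman–Kac formula and an integration by parts give

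$$
\begin{aligned}
Z&=\langle e^{t(\mathcal L_++W)}1\rangle,\\
\mathcal W(f,\varphi)&\equiv\langle\varphi Wf\rangle=\langle\varphi\,\mathbf A\cdot\mathbf D\nabla f-f\,\mathbf A\cdot\mathbf D\nabla\varphi+wf\varphi\rangle,
\end{aligned}\tag{9}
$$

with $w=V+\mathbf A\cdot\mathbf D\mathbf A+\mathbf v\cdot\mathbf A$.

At fixed $h$, $W$ is a first-order operator with compactly supported coefficients. By Eq. (4) it has relative bound zero with respect to $\mathcal L_+$, so $\mathcal L_++W$ generates a semigroup with unchanged domain [15]. The transposed operator $\mathcal L_-+W^{T}$ belongs to the form $\mathcal W(\varphi,f)$. It results from $(\mathbf j_{\rm s},\mathbf k)\to(-\mathbf j_{\rm s},-\mathbf k)$, which is the dual-reversal symmetry used in Ref. [1].

## III. Derivation of the main result

### A. The generating function for small windows

**Main result.** *There is $\theta_0>0$ such that, as $h\to0$,*

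$$
\boxed{\;\ln Z(\theta,t)=\varepsilon t\,[\psi(\theta)+o(1)]+o(\varepsilon)\;} \tag{10}
$$

*with both errors uniform in $t\ge0$ and in complex $|\theta|\le\theta_0$. In $d=2$,*

$$
\psi=\frac{p_0\,q}{1-q/b},\qquad q=s+\mathbf k\cdot\mathbf T\mathbf k,\qquad b=2\pi\sqrt{\det\mathbf D_0}, \tag{11}
$$

*where in any dimension, with $\hat u$ the Fourier transform of $u$,*

$$
\mathbf T\equiv\int\frac{d^d\xi}{(2\pi)^d}\,|\hat u(\boldsymbol\xi)|^2\left[\mathbf D_0-\frac{\mathbf D_0\boldsymbol\xi\boldsymbol\xi^T\mathbf D_0}{\boldsymbol\xi\cdot\mathbf D_0\boldsymbol\xi}\right]. \tag{12}
$$

*In $d\ge3$,*

$$
\begin{aligned}
\psi&=p_0\int\left[\mathbf a\cdot\mathbf D_0(\nabla+\mathbf a)F+suF\right]d\mathbf y,\\
0&=(\nabla+\mathbf a)\cdot\mathbf D_0(\nabla+\mathbf a)F+suF,
\end{aligned}\tag{13}
$$

*where $F$ is the unique solution with $F-1\in\dot H^1(\mathbb R^d)$.*

Here $\dot H^1$ is the completion of $C_c^\infty$ in the $L^2$ norm of the gradient. For small $\theta$, Hardy's inequality and the Lax–Milgram theorem show that $F$ exists, is unique, and is analytic in $\theta$. The matrix $\mathbf T$ is positive definite because $d\ge2$.

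The window is not a small perturbation in the usual sense, since $V$ grows like $\mu\to\infty$. The first lemma shows that it is nevertheless controlled by $\mathcal E$. The second shows that a single eigenmode then dominates $Z$ at all times.

### B. Lemma on small windows

Define

$$
n_h(f)^2\equiv\int_{\mathbb B}\frac{|\nabla f|^2+\mu|f|^2}{(1+|\mathbf z|/h)^{d+1}}\,d\mathbf z. \tag{14}
$$

**Lemma 1.** *As $h\to0$,*

$$
n_h(f)^2\le C\left[\mathcal E(f)+\varepsilon|\langle f\rangle|^2\right],\qquad \sup_{\|f\|_{H^2(\mathbb B)}\le1}n_h(f)\to0. \tag{15}
$$

*Proof.* We first show that $n_h(f)\le C\|f\|_{H^1(\mathbb B)}$. For $d\ge3$ we have $\mu(1+|\mathbf z|/h)^{-2}\le|\mathbf z|^{-2}$, so this is Hardy's inequality. For $d=2$, the Cauchy–Schwarz inequality along rays gives, in polar coordinates and for $r<r'\le1$,

$$
\int_0^{2\pi}|f(r,\alpha)-f(r',\alpha)|^2d\alpha\le\ln(r'/r)\int_{\mathbb B}|\nabla f|^2. \tag{16}
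$$

With $r'=1$ and the trace theorem, $\int|f(r,\alpha)|^2d\alpha\le C[1+\ln(1/r)]\|f\|^2_{H^1(\mathbb B)}$. Integrating against $\mu(1+r/h)^{-3}r\,dr$ gives the claim, because $\varepsilon\ln(1/h)=1$.

The first statement now follows from $f=\langle f\rangle+Qf$, Eq. (3) and $n_h(1)^2\le C\varepsilon$. For the second, note that $n_h(f)^2=O(\varepsilon)$ for each smooth $f$. Uniformly bounded seminorms that tend to zero on a dense set do so uniformly on compact sets, and the unit ball of $H^2(\mathbb B)$ is compact in $H^1(\mathbb B)$. ∎

Since $u\le C(1+|\mathbf y|)^{-d-2}$ and $\mu\ge1$, the Cauchy–Schwarz inequality applied to Eq. (9) gives

$$
|\mathcal W(f,\varphi)|\le C(|\theta|+|\theta|^2)\,n_h(f)\,n_h(\varphi). \tag{17}
$$

The region $|\mathbf z|>Lh$ contributes at most $CL^{-1}n_h(f)n_h(\varphi)$ to $\mathcal W$. We call this the *tail bound*.

We now choose $\theta_0$ so small that, for $|\theta|\le2\theta_0$ and small $h$, the condition

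$$
\mathrm{Re}\,\mathcal W(g,g^*)\le(1-\delta)\,\mathcal E(g)\quad\text{whenever }\langle g\rangle=0 \tag{18}
$$

holds with $\delta=1/2$.

### C. Lemma on the dominant mode

**Lemma 2.** *Let $\mathbf a$ in Eq. (8) be any Schwartz field, and suppose Eq. (18) holds for some $\delta\in(0,1)$ and all small $h$. Then $\mathcal L_++W$ has an eigenvalue $\lambda_h=O(\varepsilon)$ with eigenfunction $f=1+g$, where $\langle g\rangle=0$ and $\mathcal E(g)\le C\varepsilon$. Moreover,*

$$
Z=e^{\lambda_ht}\,[1+o(\varepsilon)]\quad\text{uniformly in }t\ge0. \tag{19}
$$

*For $\mathbf a=\mathbf ku$ the estimates are uniform in $|\theta|\le2\theta_0$.*

*Proof. Step 1: the eigenvalue.* On mean-zero functions, $\mathcal L_++\sigma QW+\delta\gamma$ is dissipative for all $\sigma\in[0,1]$, by Eqs. (3), (4) and (18). It is maximal dissipative at $\sigma=0$. Such a family stays maximal if the perturbation has relative bound below one [15]. Hence

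$$
g_\lambda=(\lambda-\mathcal L_+-QW)^{-1}QW1
$$

exists and is analytic for $|\lambda|\le\delta\gamma/2$. Pairing its defining equation with $g_\lambda^*$ gives

$$
\tfrac\delta2\,\mathcal E(g_\lambda)\le|\mathcal W(1,g_\lambda^*)|\le C\sqrt{\varepsilon\,\mathcal E(g_\lambda)}.
$$

Thus $\mathcal E(g_\lambda)\le C\varepsilon$ and $|\mathcal W(1+g_\lambda,1)|\le C\varepsilon$. By Rouché's theorem, the equation $\lambda=\mathcal W(1+g_\lambda,1)$ has a solution $\lambda_h=O(\varepsilon)$ in this disc. The equations for $g_\lambda$ and $\lambda$ are the mean-zero part and the mean of $(\mathcal L_++W)f=\lambda_hf$, with $f=1+g_{\lambda_h}$.

*Step 2: $\|g\|=o(\sqrt\varepsilon)$.* Let $\varphi=(-\mathcal L_-)^{-1}g^*$. Eqs. (4) and (15) give $n_h(\varphi)=o(1)\|g\|$. Therefore

$$
\|g\|^2=-\langle\varphi\mathcal L_+f\rangle=\mathcal W(f,\varphi)-\lambda_h\langle g\varphi\rangle\le o(\sqrt\varepsilon)\|g\|+C\varepsilon\|g\|^2.
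$$

Steps 1 and 2 also apply to $\mathcal L_-+W^T$ and give an eigenfunction $\tilde f=1+\tilde g$. Its eigenvalue is again $\lambda_h$, because $\langle\tilde ff\rangle=1+\langle\tilde gg\rangle=1+o(\varepsilon)\ne0$.

*Step 3: the remainder.* Write $1=f/\langle\tilde ff\rangle+r_0$ and $r_t=e^{t(\mathcal L_++W)}r_0$. Then $\|r_0\|=o(\sqrt\varepsilon)$ and $\langle\tilde fr_t\rangle=0$ for all $t$. The latter implies $|\langle r_t\rangle|\le\|\tilde g\|\,\|Qr_t\|$. Splitting $r_t=\langle r_t\rangle+Qr_t$ in $\mathcal W$, we find for small $h$

$$
\tfrac12\partial_t\|r_t\|^2\le-\mathcal E(r_t)+\mathrm{Re}\,\mathcal W(r_t,r_t^*)\le-[\delta-o(1)]\,\mathcal E(r_t)\le-\tfrac{\delta\gamma}2\|r_t\|^2.
$$

Hence $|\langle r_t\rangle|\le o(\varepsilon)e^{-\delta\gamma t/2}$. Since $Z=e^{\lambda_ht}/\langle\tilde ff\rangle+\langle r_t\rangle$ and $|\lambda_h|\le\delta\gamma/2$, Eq. (19) follows. ∎

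### D. Application of the lemmas

By Eq. (19), the entire function $Z(\cdot,t)$ has no zeros for $|\theta|\le2\theta_0$. Thus $\ln Z$, continued from $t=0$, is analytic there, and so is the uniform limit $\lambda_h=\lim_{t\to\infty}t^{-1}\ln Z$.

Appendix A shows that $\lambda_h/\varepsilon\to\psi$ at each $\theta$. The functions $\lambda_h/\varepsilon$ are uniformly bounded, so by Vitali's theorem they converge uniformly on $|\theta|\le\theta_0$. This proves Eq. (10).

The eigenvalue is invariant under dual reversal, while $\psi$ does not depend on $\mathbf j_{\rm s}$. Therefore $\psi(s,\mathbf k)=\psi(s,-\mathbf k)$. The leading small-window statistics are symmetric under time reversal at any fixed strength of the driving.

## IV. Cumulants and correlations

From now on $t\ge t_0$ for an arbitrary fixed $t_0>0$, on which constants may depend. Then $\ln Z/(\varepsilon t)\to\psi$ uniformly, and Cauchy's formula allows us to differentiate. The joint cumulant of $n$ copies of $\overline\rho$ and $m$ current components is

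$$
\kappa_{n;i_1\dots i_m}=\frac{\partial_s^n\partial_{k_{i_1}}\!\cdots\partial_{k_{i_m}}\psi(0)+o(1)}{(\varepsilon t)^{n+m/2-1}\,(h^dt)^{m/2}}. \tag{20}
$$

The leading coefficient vanishes for odd $m$. In the plane, Eq. (11) gives for $n$ densities and $2m$ copies of $\mathbf e\cdot\overline{\mathbf J}$

$$
\kappa_{n;2m}\simeq p_0\frac{(n+m)!\,(2m)!}{m!}\left[\frac{\ln(1/h)}{bt}\right]^{n+m-1}\left[\frac{\mathbf e\cdot\mathbf T\mathbf e}{h^2t}\right]^m. \tag{21}
$$

In $d\ge3$, let $\Gamma$ be the Green function of $-\nabla\cdot\mathbf D_0\nabla$. Iterating Eq. (13) gives $F=1+\Gamma*(su+\nabla\cdot\mathbf D_0\mathbf a)+O(|\theta|^2)$, and hence

$$
\psi=p_0\left[s+s^2\!\int u\,(\Gamma*u)+\mathbf k\cdot\mathbf T\mathbf k\right]+O(|\theta|^3).
$$

The second cumulants are therefore

$$
\mathrm{cov}\,\overline{\mathbf J}\simeq\frac{2p_0}{h^dt}\,\mathbf T,\qquad
\mathrm{var}_\rho\simeq\frac{2p_0}{\varepsilon t}\times\begin{cases}1/b,&d=2,\\ \int u\,(\Gamma*u),&d\ge3.\end{cases} \tag{22}
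$$

This recovers the orders of divergence in Ref. [1] and fixes the constants, which were only bracketed there for anisotropic diffusion.

The current–density correlation is odd in $\mathbf j_{\rm s}$ and lies beyond the leading order of Eq. (20). Appendix B shows that for $d\ge3$

$$
\varepsilon t\,\mathbf C_{\mathbf J\rho}\to2\int\frac{d^d\xi}{(2\pi)^d}\frac{|\hat u|^2}{\boldsymbol\xi\cdot\mathbf D_0\boldsymbol\xi}\left[\mathbf j_0-\frac{\mathbf D_0\boldsymbol\xi\,(\boldsymbol\xi\cdot\mathbf j_0)}{\boldsymbol\xi\cdot\mathbf D_0\boldsymbol\xi}\right]. \tag{23}
$$

For a radial window and isotropic $\mathbf D_0=D\mathbf 1$, this becomes

$$
\frac{\mathbf C_{\mathbf J\rho}}{\mathrm{var}_\rho}\to\frac{d-1}{d}\,\frac{\mathbf j_0}{p_0}. \tag{24}
$$

The arXiv versions of Refs. [1,2] give the factor $1/2$ in every dimension. The difference comes from a term discarded in Appendix A 2 of Ref. [1], where the factor $[4\pi(Dt'+h^2)]^{-(d-1)/2}$ from the transverse integrations is omitted. With this factor the term is of order $h^{2-d}$, so it is negligible only in the plane.

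## V. From short trajectories to the central-limit regime

We now let $h\to0$ while $t$ may depend on $h$. Along subsequences, $\varepsilon t$ tends to zero, to a finite positive value, or to infinity, so the following three cases are exhaustive.

### A. Short trajectories: $\varepsilon t\to0$

For every $L$, a standard capacity estimate (Appendix C) gives

$$
\mathbb P\left(\exists\,\tau\le t:\ |\mathbf x_\tau|\le Lh\right)\le C_L\,\varepsilon\,(1+t). \tag{25}
$$

For compactly supported $u$, both observables thus vanish exactly with probability tending to one. For general $u$, the region $|\mathbf z|>Lh$ contributes at most $C\int_{|\mathbf y|>L}u$ to the mean of $\overline\rho$. Hence $\overline\rho\to0$ in probability, although its mean tends to $p_0$ and its variance diverges.

### B. The scaling limit: $\varepsilon t\to\tau_*\in(0,\infty)$

By Eq. (10), $Z\to e^{\tau_*\psi}$ near $\theta=0$. Hence $(R,\mathbf K)$ converges in distribution, with all moments, to the non-degenerate law with this generating function. Together with Sec. V A, this proves the hypothesis of Refs. [1,2] and identifies the required scaling.

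In the plane, put $\nu=p_0b\tau_*$, so that $\tau_*\psi=\nu[(1-q/b)^{-1}-1]$. Then

$$
\left(\frac{\overline\rho}{p_0},\ \sqrt{\frac{h^2t}{2p_0}}\;\mathbf T^{-1/2}\,\overline{\mathbf J}\right)\Rightarrow\left(\varrho,\ \sqrt\varrho\,\boldsymbol{\mathcal N}\right),\qquad \varrho=\frac1\nu\sum_{i=1}^{N}E_i. \tag{26}
$$

Here $N$ is Poisson with mean $\nu$, the $E_i$ are unit exponentials, and $\boldsymbol{\mathcal N}$ is a standard Gaussian vector, all independent. To verify this, average the generating function over $\boldsymbol{\mathcal N}$, which replaces $s$ by $q$, and then over the $E_i$ and $N$. Summing the gamma densities gives

$$
P(\varrho)=e^{-\nu}\delta(\varrho)+\frac{\nu}{\sqrt\varrho}\,e^{-\nu(1+\varrho)}I_1(2\nu\sqrt\varrho), \tag{27}
$$

with $I_1$ the modified Bessel function.

The standardized law depends only on the mean number of visits $\nu$, for any drift, noise and window profile. A single visit has the exponential and Laplace statistics known for planar Brownian motion [8,9]. Although density and current are uncorrelated in this limit, they are dependent: the conditional variance of the current is proportional to the measured density.

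In $d\ge3$, let $u$ be supported in a ball, and let $\mathfrak e$ be the equilibrium measure of that ball, so that $\Gamma*\mathfrak e=1$ on it. Eq. (13) gives

$$
\psi=-p_0\int\nabla\cdot\mathbf D_0\nabla F=p_0\int(F-1)\,d\mathfrak e. \tag{28}
$$

Let $\mathbf y_\tau$ be free Brownian motion with diffusion matrix $\mathbf D_0$. For small imaginary $\theta$, the process $F(\mathbf y_t)\exp[s\int_0^tu\,d\tau+\mathbf k\cdot\int_0^tu\circ d\mathbf y_\tau]$ is a bounded martingale. By transience $F(\mathbf y_t)\to1$, so $F$ is the characteristic function of the total weighted time and displacement.

The limit is therefore compound Poisson. It sums over a Poisson number of free paths started with intensity $\tau_*p_0\mathfrak e$, as for Brownian interlacements [11].

### C. Long trajectories: $\varepsilon t\to\infty$

Let $X$ be a linear combination of the components of $(R,\mathbf K)$ with a real unit coefficient vector. The Hessian of $\psi$ at zero is positive definite. Eq. (10) and Cauchy's estimates thus give, for small $h$ and all $n$,

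$$
\mathrm{var}X\ge c\,\varepsilon t,\qquad|\kappa_n(X)|\le C\,n!\,\theta_0^{-n}\,\varepsilon t. \tag{29}
$$

The standardized variable $\hat X$ therefore satisfies $\ln\langle e^{i\omega\hat X}\rangle_{\rm s}=-\omega^2/2+O(|\omega|^3/\sqrt{\varepsilon t})$ for $|\omega|\le c\sqrt{\varepsilon t}$. Esseen's smoothing inequality [16] yields

$$
\sup_y\left|\mathbb P(\hat X\le y)-\mathbb P(\mathcal N\le y)\right|\le\frac{C}{\sqrt{\varepsilon t}}. \tag{30}
$$

With Secs. V A and V B, this shows that the standardized pair $(\overline\rho,\overline{\mathbf J})$ becomes Gaussian *if and only if* $\varepsilon t\to\infty$. The law in Sec. V B is not Gaussian because $\partial_s^3\psi(0)>0$. This derivative equals $6p_0/b^2$ in the plane and $6p_0\int u\,(\Gamma*u)^2$ otherwise.

The rate in Eq. (30) is optimal. Take $X=R$, for which $\kappa_3(\hat X)\ge c/\sqrt{\varepsilon t}$, and a Schwartz function $\varphi$ with compactly supported Fourier transform and $\langle\varphi'''(\mathcal N)\rangle\neq0$. Expanding the characteristic function gives

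$$
\langle\varphi(\hat X)\rangle_{\rm s}-\langle\varphi(\mathcal N)\rangle=\tfrac16\kappa_3(\hat X)\langle\varphi'''(\mathcal N)\rangle+O\big((\varepsilon t)^{-1}\big).
$$

The left side is at most $\int|\varphi'|$ times the supremum in Eq. (30), which is therefore at least $c/\sqrt{\varepsilon t}$.

### D. Large deviations in the plane

For $d=2$ and $\varepsilon t\to\infty$, Appendix A 3 extends the limit of $\ln Z/(\varepsilon t)$ to all real $\theta$. It equals Eq. (11) for $q<b$ and $+\infty$ otherwise. This function is lower semicontinuous and steep, and it is differentiable on its domain. The Gärtner–Ellis theorem [17] thus gives a full large deviation principle for $(\overline\rho,\,h\overline{\mathbf J}/\sqrt\varepsilon)$ with speed $t/\ln(1/h)$.

The Legendre transform separates in the variables $(q,\mathbf k)$ and gives the rate function

$$
I(r,\mathbf y)=b\left(\sqrt r-\sqrt{p_0}\right)^2+\frac{\mathbf y\cdot\mathbf T^{-1}\mathbf y}{4r},\qquad r>0, \tag{31}
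$$

with $I(0,\mathbf 0)=bp_0$ and $I=\infty$ elsewhere.

## VI. Application to inference

Summing the cumulant series with Eq. (29) gives

$$
\ln\langle e^{\sigma(X-\langle X\rangle_{\rm s})}\rangle_{\rm s}\le\frac{\sigma^2\,\mathrm{var}X}{2(1-M|\sigma|)},\qquad|\sigma|<1/M,
$$

where $M$ is independent of $h$ and $t$. Chernoff's bound then gives, for small $h$, all $t\ge t_0$ and all $y>0$,

$$
\mathbb P\left(|O-\langle O\rangle_{\rm s}|\ge y\right)\le2\exp\left[-\frac{y^2}{2(\mathrm{var}\,O+M\ell\,y)}\right]. \tag{32}
$$

Here $\ell=1/(\varepsilon t)$ for $O=\overline\rho$, and $\ell=1/(t\sqrt{\varepsilon h^d})$ for a component $O=\mathbf e\cdot\overline{\mathbf J}$.

For small windows this improves on the explicit bounds of Refs. [4,5]. Their density bound is built from $\|QU^h\|^2/\gamma$ and $\sup|QU^h|/\gamma$, both of order $h^{-d}$, and so certifies a fixed accuracy for $t\gg h^{-d}$. Eq. (32) requires only $t\gg1/\varepsilon$, which Sec. V shows to be necessary. In the plane, $h^{-2}$ is replaced by $\ln(1/h)$.

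For the current, their variance proxies are at least $2\langle(U^h)^2\,\mathbf e\cdot\mathbf D\mathbf e\rangle/t$. In the isotropic radial case this exceeds the true variance by a factor $d/(d-1)$, whereas Eq. (32) contains the variance itself. On the other hand, their bounds have explicit constants and hold for every $h$ and for non-stationary initial conditions.

Finally, consider the thermodynamic uncertainty relation $\dot\Sigma\ge2\langle O\rangle_{\rm s}^2/(t\,\mathrm{var}\,O)$ for the dissipation rate $\dot\Sigma$ [18]. By Eq. (22), the asymptotically best current direction is $\mathbf e\propto\mathbf T^{-1}\mathbf j_0$, which certifies

$$
\dot\Sigma\ge\frac{h^d}{p_0}\left[\mathbf j_0\cdot\mathbf T^{-1}\mathbf j_0+o(1)\right]. \tag{33}
$$

The mean current exceeds its standard deviation only when $t\gtrsim h^{-d}$. For $1/\varepsilon\ll t\ll h^{-d}$, the density is therefore already accurate while the current is Gaussian but dominated by noise.

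## VII. Conclusion

We obtained the generating function of the empirical density and current in small windows, uniformly in the length of the trajectory. The divergent variances of Ref. [1] are the second-order terms of this function. The regime is selected by the single parameter $\varepsilon t$, which measures the number of visits to the window and separates a degenerate, a Poissonian and a Gaussian limit.

We determined the global rate function only in the plane. Its counterpart in $d\ge3$, discontinuous windows, and underdamped dynamics are not covered by our proofs.

## Appendix A: The eigenvalue for small windows

Let $f$ be the eigenfunction of Lemma 2 and $F_h(\mathbf y)=f(h\mathbf y)$. For Lipschitz $\varphi$ with compact support,

$$
\mathcal E(f,\varphi)-\int\varphi\,\mathbf j_{\rm s}\cdot\nabla f+\lambda_h\langle f\varphi\rangle=\mathcal W(f,\varphi),\qquad\lambda_h=\mathcal W(f,1). \tag{A1}
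$$

We pass to subsequences freely, since the limit of $\lambda_h/\varepsilon$ will not depend on them.

### 1. Three or more dimensions

We have $\|g\|^2_{H^1(\mathbb B)}\le Ch^{d-2}$. By scaling and Sobolev's inequality, $\nabla F_h$ is bounded in $L^2$ and $F_h-1$ is bounded in $L^{2d/(d-2)}$ on $|\mathbf y|<1/h$. Hence $F_h\rightharpoonup F$ weakly in $H^1_{\rm loc}$, with $F-1\in\dot H^1$.

Insert $\varphi=\Phi(\mathbf z/h)$ with $\Phi\in C_c^\infty$ into Eq. (A1) and divide by $\varepsilon$. The terms containing $\mathbf j_{\rm s}$ are $O(h)$ and the term containing $\lambda_h$ is $O(h^d)$. The remaining terms converge to the weak form of the differential equation in Eq. (13), so $F$ is its unique solution. Weak convergence on $|\mathbf y|\le L$ and the tail bound then give $\mathcal W(f,1)/\varepsilon\to\psi$.

### 2. Two dimensions

First consider any family $f$ with $\mathcal E(f)\le C\varepsilon$ and fixed mean. By Lemma 1, $F_h$ is bounded in $L^2_{\rm loc}$, and its gradient is $O(\sqrt\varepsilon)$ in $L^2(|\mathbf y|<1/h)$. Thus $F_h$ converges in $H^1_{\rm loc}$ to a constant $m$, and $\nabla F_h/\sqrt\varepsilon$ converges weakly to a curl-free field $\mathbf H\in L^2(\mathbb R^2)$.

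Put $|\mathbf z|_D^2=\mathbf z\cdot\mathbf D_0^{-1}\mathbf z$ and $r_h=h/\varepsilon$, and fix $r_1$ with $\{|\mathbf z|_D\le r_1\}\subset\mathbb B$. Define the logarithmic cutoff

$$
\varphi_h=\min\left\{1,\ \frac{[\ln(r_1/|\mathbf z|_D)]_+}{\ln(r_1/r_h)}\right\}.
$$

It satisfies $|\nabla\varphi_h|\le C\varepsilon/|\mathbf z|$ and $\|\varphi_h\|=O(\varepsilon)$, and we have $\varepsilon\ln(r_1/r_h)\to1$.

Replacing $p_{\rm s}\mathbf D$ by $p_0\mathbf D_0$ changes $\mathcal E(f,\varphi_h)$ by $O(\varepsilon^{3/2})$. After this replacement, radial integration gives exactly $p_0b\,(f_{r_h}-f_{r_1})/\ln(r_1/r_h)$, where $f_r$ is the angular mean over $|\mathbf z|_D=r$. The trace theorem gives $f_{r_1}\to\langle f\rangle$ and $f_{r=h}\to m$. Eq. (16) gives $|f_{r_h}-f_{r=h}|^2\le C\varepsilon\ln(1/\varepsilon)\to0$. Consequently,

$$
\mathcal E(f,\varphi_h)/\varepsilon\to p_0b\,(m-\langle f\rangle),\qquad\mathcal E(\varphi_h)/\varepsilon\to p_0b. \tag{A2}
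$$

Now let $f$ be the eigenfunction. Inserting $\Phi(\mathbf z/h)$ into Eq. (A1) and dividing by $\sqrt\varepsilon$ gives, in the limit,

$$
\int(\mathbf H+m\mathbf a)\cdot\mathbf D_0\nabla\Phi=0.
$$

Decompose $\mathbf a=\mathbf a_\parallel+\mathbf a_\perp$ in $L^2$, with $\mathbf a_\parallel$ curl-free and $\nabla\cdot\mathbf D_0\mathbf a_\perp=0$. Then $\mathbf H=-m\mathbf a_\parallel$, and with the tail bound

$$
\frac{\lambda_h}\varepsilon\to p_0\int\left[\mathbf a\cdot\mathbf D_0(\mathbf H+m\mathbf a)+smu\right]=p_0mq,\qquad q=s+\int\mathbf a_\perp\cdot\mathbf D_0\mathbf a_\perp. \tag{A3}
$$

For $\mathbf a=\mathbf ku$, Plancherel's theorem gives $q=s+\mathbf k\cdot\mathbf T\mathbf k$.

To find $m$, insert $\varphi_h$ into Eq. (A1). The second and third terms on the left are $O(\varepsilon^{3/2})$. Since $\varphi_h=1$ for $|\mathbf z|_D\le h/\varepsilon$, the tail bound gives $\mathcal W(f,\varphi_h)=\lambda_h+O(\varepsilon^2)$. Eqs. (A2) and (A3) then imply $b(m-1)=mq$. Thus $m=1/(1-q/b)$, which proves Eq. (11).

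### 3. Large real tilts in two dimensions

Let $\theta$ be real with $q<b$. Gradients of $C_c^\infty$ functions are dense among curl-free $L^2$ fields. We can therefore choose $\chi\in C_c^\infty$ such that $\mathbf a'=\mathbf a-\nabla\chi$ satisfies $q'\equiv s+\int\mathbf a'\cdot\mathbf D_0\mathbf a'<b$.

Replacing $\mathbf a$ by $\mathbf a'$ leaves $q$ unchanged. By the Stratonovich chain rule, it changes the exponent in Eq. (7), and hence $\ln Z$, by at most $2\sqrt\varepsilon\sup|\chi|$.

We check Eq. (18) for $\mathbf a'$. Take any family of mean-zero $g$ normalized by $\mathcal E(g)=\varepsilon$, with local limit $m$. Eq. (A2) and the Cauchy–Schwarz inequality give $p_0b|m|^2\le1$. For real tilts,

$$
\mathrm{Re}\,\mathcal W(g,g^*)/\varepsilon=\langle w|g|^2\rangle/\varepsilon\to p_0|m|^2q'\le\max(q',0)/b<1.
$$

So Lemma 2 and Appendix A 2 apply, and $\ln Z/(\varepsilon t)\to\psi$ when $\varepsilon t\to\infty$.

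If $q\ge b$, convexity gives $\ln Z(\theta)\ge\sigma^{-1}\ln Z(\sigma\theta)$ for $0<\sigma<1$. Letting $\sigma$ increase to the first value at which $q(\sigma\theta)=b$ shows that the limit is $+\infty$.

## Appendix B: Correlation of current and density

Let $d\ge3$. Written with semigroups, the exact correlation formula of Ref. [1], Sec. IV E, reads

$$
\begin{aligned}
\varepsilon t\,\mathbf C_{\mathbf J\rho}&=\int U^h\left[p_{\rm s}\mathbf D\nabla(\phi_+-\phi_-)+\mathbf j_{\rm s}(\phi_++\phi_-)\right],\\
\phi_\pm&=\varepsilon\int_0^t\left(1-\frac{t'}t\right)e^{t'\mathcal L_\pm}QU^h\,dt'.
\end{aligned}\tag{B1}
$$

Put $\phi^\infty_\pm=\varepsilon(-\mathcal L_\pm)^{-1}QU^h$. The duality argument in Step 2 of Lemma 2 gives $\|\phi_\pm^\infty\|=o(\sqrt\varepsilon)$. Integration by parts in time gives $\phi_\pm=\phi_\pm^\infty-t^{-1}\int_0^te^{t'\mathcal L_\pm}\phi_\pm^\infty dt'$. Hence, uniformly in $t\ge t_0$,

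$$
-\mathcal L_\pm\phi_\pm=\varepsilon U^h+\eta_\pm,\qquad\|\phi_\pm\|+\|\eta_\pm\|=o(\sqrt\varepsilon).
$$

Pairing with $\phi_\pm$ yields $\mathcal E(\phi_\pm)\le C\varepsilon$. As in Appendix A 1, both $\phi_\pm(h\mathbf y)$ converge weakly, together with their gradients, to $G=\Gamma*u$. The second term of Eq. (B1), projected on a real vector $\mathbf k$, thus tends to $2\int G\,\mathbf j_0\cdot\mathbf a$.

For the first term, the difference $\Delta=\phi_+-\phi_-$ solves

$$
-\nabla\cdot p_{\rm s}\mathbf D\nabla\Delta=\nabla\cdot[\mathbf j_{\rm s}(\phi_++\phi_-)]+p_{\rm s}(\eta_+-\eta_-). \tag{B2}
$$

The local energy (Caccioppoli) inequality gives $\|\Delta\|_{H^1(\mathbb B)}=o(h^{d/2-1})$. Since $u$ decays rapidly, the first term of Eq. (B1), projected on $\mathbf k$, equals

$$
h^{-d}\int p_{\rm s}\,\mathbf a(\mathbf z/h)\cdot\mathbf D\nabla(\zeta\Delta)+o(1).
$$

Write $\mathbf a=\mathbf a_\perp+\nabla\chi$ with $\chi=-\Gamma*\nabla\cdot\mathbf D_0\mathbf a$. At infinity $\chi=O(|\mathbf y|^{1-d})$ and $\mathbf a_\perp=O(|\mathbf y|^{-d})$, so $\chi$ and $|\mathbf y|\mathbf a_\perp$ are square integrable.

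The contribution of $\mathbf a_\perp$ vanishes exactly if $p_{\rm s}\mathbf D$ is replaced by $p_0\mathbf D_0$. It is therefore bounded by $Ch^{-d}\,h^{1+d/2}\,o(h^{d/2-1})=o(1)$.

For the contribution of $\nabla\chi$ we integrate by parts and use Eq. (B2). The terms containing $\eta_\pm$ or derivatives of $\zeta$ obey the same bound, and what remains is

$$
h^{1-d}\int\chi(\mathbf z/h)\,\zeta\,\mathbf j_{\rm s}\cdot\nabla(\phi_++\phi_-)\to2\int\chi\,\mathbf j_0\cdot\nabla G=-2\int G\,\mathbf j_0\cdot\nabla\chi.
$$

Altogether $\varepsilon t\,\mathbf k\cdot\mathbf C_{\mathbf J\rho}\to2\int G\,\mathbf j_0\cdot\mathbf a_\perp$, which is Eq. (23) in Fourier variables.

## Appendix C: Probability of visiting the window

Choose $r=L'h$ such that $\{|\mathbf z|_D\le r\}$ contains $\{|\mathbf z|\le Lh\}$. Let $\Gamma_r=(r^2+|\mathbf z|_D^2)^{1-d/2}$ for $d\ge3$. For $d=2$, let $\Gamma_r=\ln[C_0/(r^2+|\mathbf z|_D^2)]$, with $C_0$ so large that $\Gamma_r>0$ on $\mathbb B$.

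The function $\nabla\cdot\mathbf D_0\nabla\Gamma_r$ is a constant multiple of $r^2(r^2+|\mathbf z|_D^2)^{-1-d/2}$, whose integral does not depend on $r$. All other terms in $\mathcal L_+(\zeta\Gamma_r)$ are $O(|\mathbf z|^{1-d})$ and hence integrable on $\mathbb B$.

For a suitable $C_L$, the function $\varphi=C_L\varepsilon\zeta\Gamma_r$ is nonnegative and at least one on $\{|\mathbf z|_D\le r\}$. Dynkin's formula at the hitting time, truncated at $t$, bounds the hitting probability by $\langle\varphi\rangle+t\langle|\mathcal L_+\varphi|\rangle$. This proves Eq. (25).
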